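\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}

\title{Random Tur\'an theorems for Berge and linear even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G^r_{n,p},\F)$ be the size of a largest $\F$-free subgraph of the random $r$-graph, and let $\B^r_{2\ell}$ be the family of Berge cycles of length $2\ell$. For all $r,\ell\ge3$ we prove that with high probability
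$\ex(G^r_{n,p},\B^r_{2\ell})\le p^{\frac1{(r-1)\ell}}n^{1+\frac1\ell+o(1)}$ whenever $p\ge n^{-\frac{(r-1)(\ell-2)}{2\ell-2}}$.
This matches the lower bound that Spiro and Verstra\"ete derived from the hypergraph girth conjecture. It also rules out, for every girth at least seven, the exponent they suggested for this problem. For smaller $p$ we prove a second bound, which also applies to $3$-uniform linear cycles and gives $\ex(G^3_{n,p},C^3_{2\ell})=\Theta(pn^2)$ for $p\ge n^{-1+\frac3{6\ell-4}+o(1)}$. These results improve theorems of Nie. Finally, we show that all our bounds have the right exponent, at every density, provided that the Moore bound for hypergraphs of girth greater than $2\ell$ has the right exponent.
\end{abstract}

\section{Introduction}

Let $G^r_{n,p}$ be the $r$-uniform hypergraph ($r$-graph) on $[n]$ in which each $r$-set is an edge with probability $p$, independently of the others. For a family $\F$ of $r$-graphs, the \emph{random Tur\'an number} $\ex(G^r_{n,p},\F)$ is the largest size of a subgraph of $G^r_{n,p}$ with no member of $\F$. At $p=1$ it is the Tur\'an number $\ex(n,\F)$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

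Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} solved the random Tur\'an problem for $r$-graphs that are not $r$-partite. No such general result is known in the $r$-partite case, where the basic example is the even cycle. Morris and Saxton~\cite{MS} proved that a.a.s.
$$
\ex(G^2_{n,p},C_{2\ell})\le n^{o(1)}\max\left\{n^{1+\frac1{2\ell-1}},\ p^{\frac1\ell}n^{1+\frac1\ell}\right\}.
$$
They also showed that this is tight for $p\ge n^{-1+\frac1{2\ell-1}}$ if the girth conjecture of Erd\H{o}s and Simonovits~\cite{ES} holds. We seek a result of the same kind for hypergraphs.

A \emph{Berge $k$-cycle} consists of distinct edges $e_1,\dots,e_k$ for which there are distinct vertices $v_1,\dots,v_k$ with $v_i,v_{i+1}\in e_i$, indices modulo $k$. Let $\B^r_k$ be the family of $r$-uniform Berge $k$-cycles and put $\B^r_{[k]}=\B^r_2\cup\dots\cup\B^r_k$. A hypergraph has \emph{girth greater than $k$} if it has no Berge cycle of length between $2$ and $k$. The \emph{linear cycle} $C^r_k$ is the member of $\B^r_k$ with $k(r-1)$ vertices.

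Linear even cycles in $G^r_{n,p}$ were first studied by Mubayi and Yepremyan~\cite{MY1}. The deletion method and the star show that for $p\ge n^{-r+1+\frac1{2\ell-1}}$, a.a.s.
\begin{equation}\label{eq:simple}
\ex(G^r_{n,p},C^r_{2\ell})\ge n^{-o(1)}\max\left\{n^{1+\frac1{2\ell-1}},\ pn^{r-1}\right\}.
\end{equation}
Nie~\cite{Nie} and, independently, Mubayi and Yepremyan~\cite{MY2} proved that (\ref{eq:simple}) is tight for $r\ge4$. For $r=3$, Nie proved it tight outside the range
$n^{-1+\frac1{4\ell-2}}<p<n^{-1+\frac{2\ell-1}{4\ell^2-5\ell+2}}$, and expected it to be tight inside this range too.

Much less is known about Berge cycles. Gy\H{o}ri and Lemons~\cite{GL} proved that $\ex(n,\B^r_k)=O(n^{1+1/\lfloor k/2\rfloor})$. The hypergraph girth conjecture, as stated by Spiro and Verstra\"ete, says that this exponent is attained even when all shorter cycles are forbidden.

\begin{conj}[\cite{SV}]\label{conj:girth}
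For $r\ge2$ and $k\ge3$, $\ex(n,\B^r_{[k]})=n^{1+1/\lfloor k/2\rfloor-o(1)}$.
\end{conj}

In the following theorem, (a) is due to Spiro and Verstra\"ete, and (b) is Nie's improvement of their upper bound.

\begin{thm}[\cite{SV,Nie}]\label{thm:known}
Let $r\ge3$, $k\ge4$ and $\ell=\lfloor k/2\rfloor$.
\begin{enumerate}
\item[(a)] If Conjecture~\ref{conj:girth} holds for $r$ and $k$, and $p\ge n^{-\frac{(r-1)(k-1-\ell)}{k-1}}$, then a.a.s.
$$\ex(G^r_{n,p},\B^r_{[k]})\ge p^{\frac1{(r-1)\ell}}n^{1+\frac1\ell-o(1)}.$$
\item[(b)] With $\gamma_0=r-1+\frac{r-2}{2\ell-2}$, a.a.s.
$$\ex(G^r_{n,p},\B^r_{2\ell})\le n^{o(1)}\max\left\{n^{1+\frac1{2\ell-1}},\ p^{\frac1{\gamma_0\ell}}n^{1+\frac1\ell}\right\}.$$
\end{enumerate}
\end{thm}

Beyond the flat range, these bounds meet only at $p=n^{-o(1)}$, and Nie left open which of them is nearer the truth. Spiro and Verstra\"ete~\cite{SV} conjectured that for some constant $\gamma=\gamma(k,r)$, a.a.s.
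\begin{equation}\label{eq:gamma}
\ex(G^r_{n,p},\B^r_{[k]})=p^{\frac1{\gamma\ell}}n^{1+\frac1\ell+o(1)}\qquad\text{for }\ n^{-\frac{\gamma(k-1-\ell)}{k-1}}\le p\le1.
\end{equation}
They put forward $\gamma=r-1+\frac{r-2}{k-2}$ as a possible value, and proved that it is correct for $k=3$. For even $k$ this value would mean that Theorem~\ref{thm:known}(b) is tight.

\subsection{Our results}

We show that for every $\ell\ge3$ and all large $p$, the upper bound can be brought down to the expression in Theorem~\ref{thm:known}(a). Let
$$
p_0=n^{-\frac{(r-1)(2\ell-2)+r-2}{4\ell-2}},\qquad p_1=n^{-\frac{(r-1)(\ell-2)}{2\ell-2}},
$$
and define
$$
F_{r,\ell}(n,p)=
\begin{cases}
n^{1+\frac1{2\ell-1}},&\text{if }p\le p_0;\\[3pt]
n\left(pn^{\frac{3r-4}2}\right)^{\frac1{(2r-3)\ell-r+2}},&\text{if }p_0\le p\le p_1;\\[5pt]
p^{\frac1{(r-1)\ell}}n^{1+\frac1\ell},&\text{if }p_1\le p\le1.
\end{cases}
$$

\begin{thm}\label{thm:berge}
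For every $r\ge3$ and $\ell\ge3$ there is $C>0$ such that for all $p=p(n)$, a.a.s.
$$\ex(G^r_{n,p},\B^r_{2\ell})\le F_{r,\ell}(n,p)(\log n)^C.$$
\end{thm}

On a logarithmic scale $F_{r,\ell}$ is convex in $p$, and Theorem~\ref{thm:known}(b) is its chord from $p_0$ to $1$. So we gain a power of $n$ at every exponent strictly between these two points. In particular, the suggested value of $\gamma$ is wrong for all $k\ge6$.

\begin{cor}\label{cor:gamma}
Let $r\ge3$, $k\ge6$ and $\ell=\lfloor k/2\rfloor$. The formula
$$\ex(G^r_{n,p},\B^r_{[k]})=p^{\frac1{(r-1)\ell}}n^{1+\frac1\ell+o(1)}$$
holds a.a.s.\ for all $p\ge p_1$ if and only if it holds for $p=1$. Moreover, (\ref{eq:gamma}) is false for every $\gamma\ne r-1$.
\end{cor}

The same proof applies to linear cycles in the one uniformity that is still open.

\begin{thm}\label{thm:linear}
For every $\ell\ge3$ there is $C>0$ such that for all $p=p(n)$, a.a.s.
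$$\ex(G^3_{n,p},C^3_{2\ell})\le\max\left\{F_{3,\ell}(n,p)(\log n)^C,\ Cpn^2\right\}.$$
In particular, a.a.s.\ $\ex(G^3_{n,p},C^3_{2\ell})=\Theta(pn^2)$ if $p\ge n^{-1+\frac3{6\ell-4}}(\log n)^{2C}$.
\end{thm}

The middle piece of $F_{r,\ell}$ has no counterpart for graphs, but it too has a matching conditional construction. Suppose that an $N$-vertex hypergraph of girth greater than $2\ell$ has edges of size at least $a$ and degrees at least $b$. Counting paths of length $\ell$ from a vertex gives the Moore bound $((a-1)(b-1))^\ell\le N$. Consider the statement that this bound has the right exponent.

\begin{hyp}\label{hyp:moore}
For every $0<\alpha<\frac1{2\ell}$ and all large $N$, there is an $N$-vertex hypergraph of girth greater than $2\ell$ in which all edges have size $N^{\alpha+o(1)}$ and all vertices have degree $N^{1/\ell-\alpha+o(1)}$.
\end{hyp}

\begin{thm}\label{thm:tight}
Let $r,\ell\ge3$ and suppose that Hypothesis~\ref{hyp:moore} holds for $\ell$. Fix $x$ with $1+\frac1{2\ell-1}\le x\le r$ and let $p=n^{-r+x}$. Then a.a.s.\ both $\ex(G^r_{n,p},\B^r_{2\ell})$ and $\ex(G^r_{n,p},\B^r_{[2\ell]})$ equal $F_{r,\ell}(n,p)n^{o(1)}$. For $r=3$, a.a.s.\ $\ex(G^3_{n,p},C^3_{2\ell})=n^{f(x)+o(1)}$, where
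$$
f(x)=
\begin{cases}
1+\frac1{2\ell-1},&1+\frac1{2\ell-1}\le x\le2+\frac1{4\ell-2};\\[3pt]
1+\frac{2x-1}{6\ell-2},&2+\frac1{4\ell-2}\le x\le2+\frac3{6\ell-4};\\[3pt]
x-1,&2+\frac3{6\ell-4}\le x\le3.
\end{cases}
$$
\end{thm}

Theorems~\ref{thm:berge} and~\ref{thm:linear} and Corollary~\ref{cor:gamma} are unconditional, whereas the tightness is not. Hypothesis~\ref{hyp:moore} implies Conjecture~\ref{conj:girth} for $k=2\ell$, and we do not know whether it holds for any $\ell\ge3$. Theorem~\ref{thm:tight} shows that any improvement of our exponents, including a proof that (\ref{eq:simple}) is tight for $r=3$, would refute it and so improve the Moore bound by a power of $N$.

\subsection{Proof outline}

By the container method~\cite{BMS,ST}, it is enough to prove a balanced supersaturation theorem. Let $m=nd$ be the bound we want and let $s=n/d^\ell$. In the range $p\ge p_1$, we must find a well-distributed family of cycles in every $r$-partite $r$-graph $H$ with $ms^{r-1}$ edges.

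Let $G$ be the largest of the bipartite graphs in the $2$-shadow of $H$. If $e(G)\ge ms$, the theorem of Morris and Saxton gives cycles in $G$, which we extend to $H$ as in~\cite{MY1,Nie}. Otherwise each edge of $G$ lies in about $D\ge s$ triples of the $3$-shadow. If $D$ is much larger than $e(G)/m$, we use the greedy expansion of~\cite{BNS,Nie}. Balancing these two arguments gives Theorem~\ref{thm:known}(b).

Our contribution concerns the case between them, where $G$ has slightly fewer than $ms$ edges. Then $G$ may be a blow-up of a graph of large girth. Its $2\ell$-cycles are badly distributed, because a typical one consists of two parallel paths and must turn around inside a blown-up edge at each end. We prove that an obstruction of this kind is the only one. Either $G$ has a balanced family of $2\ell$-cycles, or it has a large family of $(2\ell-2)$-cycles whose proper subgraphs are well distributed except at the two turning points. In the second case we replace one edge at each turning point by a path through a third part of $H$. This restores the length $2\ell$, and the $D$ choices for each new vertex remove the imbalance.

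The dichotomy is proved by counting closed walks. We borrow from Janzer the use of log-convexity and of the Cauchy--Schwarz inequality to control degenerate walks~\cite{J1}, and a cleaning argument~\cite{J2}.

\subsection{Notations and structure}

For a hypergraph $H$ and a set $\sigma$ of vertices, $d_H(\sigma)$ is the number of edges containing $\sigma$, and $\Delta_j(H)$ is its maximum over $|\sigma|=j$. A family $\S$ of cycles in $H$ is regarded as a hypergraph on $E(H)$. If $H$ is $r$-partite with parts $V_1,\dots,V_r$ and $I\subset[r]$, we write $e_I=e\cap\bigcup_{i\in I}V_i$ and $\partial_IH=\{e_I:e\in E(H)\}$.

From now on $r,\ell\ge3$ are fixed and $n$ is large. We write $X\lesssim Y$ if $X\le(\log n)^CY$ for some $C=C(r,\ell)$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. To a real number $d$ with $n^{1/(2\ell-1)}\le d\le n^{1/\ell}$ we associate
\begin{equation}\label{eq:parameters}
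m=nd,\qquad s=\frac n{d^\ell},\qquad c=\max\left\{1,\frac{\sqrt n}{d^{\ell-1}}\right\}.
\end{equation}
Note that $1\le s\le d^{\ell-1}$. We call $d$ \emph{admissible} if in addition $s\ge(\log n)^K$. The constant $K=K(r,\ell)$ is chosen after all the implicit constants of Section~\ref{sec:super}, so that every quantity shown there to be $\lesssim s^{-1/2}$ is $o(1)$.

Section~\ref{sec:super} proves the supersaturation theorem, and Section~\ref{sec:container} turns it into a container theorem. We deduce the upper bounds in Section~\ref{sec:upper} and prove Theorem~\ref{thm:tight} in Section~\ref{sec:lower}.

\section{Balanced supersaturation}\label{sec:super}

The goal of this section is the following theorem.

\begin{thm}\label{thm:super}
Let $d$ be admissible and let $H$ be an $r$-graph on $[n]$ with $e(H)\ge ms^{r-1}c^{r-2}$. Then there is a nonempty family $\S$ of Berge $2\ell$-cycles in $H$ such that
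$$
\Delta_j(\S)\lesssim\frac{|\S|}{e(H)}\left(\frac m{e(H)}\right)^{j-1}\qquad\text{for }1\le j\le2\ell.
$$
If $r=3$ and also $e(H)\ge36\ell n^2$, then $\S$ can be chosen to consist of copies of $C^3_{2\ell}$.
\end{thm}

We use the supersaturation theorem of Morris and Saxton in the form given in~\cite[Theorem 2.1]{Nie}.

\begin{thm}[\cite{MS}]\label{thm:MS}
There is $C=C(\ell)$ such that, for large $n$, every $n$-vertex graph $G$ with $un^{1+1/\ell}$ edges, $u\ge C$, has a nonempty family $\S$ of $2\ell$-cycles with
$$
\Delta_j(\S)\le\frac{C|\S|}{e(G)}\max\left\{u^{-\frac\ell{\ell-1}},\ u^{-1}n^{-\frac{\ell-1}{\ell(2\ell-1)}}\right\}^{j-1}\qquad\text{for }1\le j\le2\ell.
$$
\end{thm}

We also need two regularization lemmas. The first is standard, and the second adapts an argument for $4$-cycles from~\cite{J2}.

\begin{lem}\label{lem:regular}
Every nonempty $r$-partite $r$-graph $H_0$ on $[n]$ has a subgraph $H_1$ with $e(H_1)\gtrsim e(H_0)$ such that, for all $\emptyset\ne I\subset I'\subset[r]$, each member of $\partial_IH_1$ lies in $\approx|\partial_{I'}H_1|/|\partial_IH_1|$ members of $\partial_{I'}H_1$.
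\end{lem}

\begin{proof}
By the pigeonhole principle there are numbers $D_I$ and a subgraph $H'$ with $\eta e(H_0)$ edges, $\eta\gtrsim1$, such that $D_I\le d_{H_0}(e_I)<2D_I$ for all $e\in E(H')$ and all $I$. Then $|\partial_IH'|\le e(H_0)/D_I$. As long as some $\sigma\in\partial_IH'$ has positive degree less than $2^{-r-1}\eta D_I$, delete the edges containing it. This deletes at most half of the edges of $H'$. In the remaining graph $H_1$, every member of $\partial_IH_1$ has degree $\approx D_I$. Hence $|\partial_IH_1|\approx e(H_1)/D_I$, and each member of $\partial_IH_1$ lies in $\approx D_I/D_{I'}$ members of $\partial_{I'}H_1$.
\end{proof}

For a family $\F$ of walks and a graph $G'$, let $\F[G']$ be the set of walks in $\F$ that lie in $G'$.

\begin{lem}\label{lem:clean}
Let $G$ be a graph with at most $n$ vertices and at least $7$ edges. For $i=1,2$, let $\F_i$ be a family of closed walks of length $k_i\le2\ell$. Then $G$ has a spanning subgraph $G'$ with $e(G')\ge e(G)/2$ such that, for $i=1,2$, each edge is used by $\lesssim|\F_i[G']|/e(G)$ walks of $\F_i[G']$.
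\end{lem}

\begin{proof}
Let $\theta=20\ell\log n$ and start with $G'=G$. While some edge is used by more than $\theta|\F_i[G']|/e(G)$ walks of $\F_i[G']$ for some $i$, delete it and charge the deletion to $i$. This multiplies $|\F_i[G']|$ by at most $\exp(-\theta/e(G))$. Since $|\F_i[G]|\le n^{2\ell}$, at most $1+e(G)/10$ deletions are charged to each $i$.
\end{proof}

A \emph{random $k$-cycle} in a graph is a random sequence $(v_i)_{i\in\Z_k}$ of distinct vertices such that every $v_iv_{i+1}$ is an edge. For nonempty $J\subset\Z_k$, let $\mu(J)$ be the largest probability with which $(v_i,v_{i+1})_{i\in J}$ takes any one value. For even $k$, the two sets $\{-1,0\}$ and $\{k/2-1,k/2\}$ are called \emph{caps}. They index the two edges at $v_0$ and the two edges at $v_{k/2}$. The next lemma is the main step of the proof.

\begin{lem}\label{lem:dichotomy}
Let $d$ be admissible, let $0<t\le s$ and $\kappa=s/t$, and suppose that $\kappa^{2\ell-2}\lesssim t$. Let $G$ be a bipartite graph with at most $n$ vertices and $mt$ edges, in which $d_G(x)\approx d_G(x')$ whenever $x$ and $x'$ are on the same side. Then one of the following holds.
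\begin{enumerate}
\item[(A)] There is a random $2\ell$-cycle in $G$ with $\mu(J)\lesssim\dfrac1{mt^{|J|}}$ for all nonempty $J$.
\item[(B)] There is a random $(2\ell-2)$-cycle in $G$ with $\mu(J)\lesssim\dfrac{w(J)}{mt^{|J|}}$ for all nonempty $J$. Here $w(J)=\kappa$ if $J$ is a cap, $w(J)=c^2$ if $J=\Z_{2\ell-2}$, and $w(J)=1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The assumptions give $t^{2\ell-1}\gtrsim s^{2\ell-2}$ and $\kappa^{2\ell-2}\lesssim s\le d^{\ell-1}$. Hence
\begin{equation}\label{eq:small}
\frac1t\le\frac\kappa t=\frac s{t^2}\lesssim s^{-1/2},\qquad\kappa\lesssim\sqrt d.
\end{equation}

We first reduce to an almost regular graph. Let the sides of $G$ be $X$ and $Y$, with $|X|\ge|Y|=\nu$. Put $\delta=m/|X|\ge d$ and $q=\lfloor|X|/\nu\rfloor$. Vertices in $X$ have degree $\approx\delta t$, and vertices in $Y$ have degree $\approx q\delta t$. Split $X$ at random into $q$ classes. Since $\delta t\ge d$, Chernoff's inequality shows that some outcome splits $G$ into $q$ edge-disjoint graphs, each with all degrees $\approx\delta t$ and hence with $\approx\nu$ vertices.

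It is enough to prove that each piece satisfies (A) or (B) with $\nu\delta$ in place of $m$. Indeed, at least half of the pieces then satisfy the same alternative. Choosing one of those uniformly at random multiplies the bounds on $\mu(J)$ by at most $2/q$, and $q\nu\delta\ge m/2$.

So let $G_0$ be one piece. Since $\nu\le n$ and $\delta\ge d$,
\begin{equation}\label{eq:nu}
\nu\le s\delta^\ell,\qquad\nu\le c^2\delta^{2\ell-2},\qquad\nu\le\delta^{2\ell-1}.
\end{equation}
Any subgraph containing a quarter of the edges of $G_0$ has a further subgraph with $\gtrsim\nu\delta t$ edges and minimum degree $\gtrsim\delta t$. It therefore has $\gtrsim\nu(\delta t)^\ell$ walks of length $\ell$.

Apply Lemma~\ref{lem:clean} to $G_0$ and the family of all closed $2\ell$-walks. Call the resulting graph $G_1$, let $A$ be its adjacency matrix, and put $W=\tr A^{2\ell}$. By Cauchy--Schwarz, $W\gtrsim(\delta t)^{2\ell}$. Each edge is used by $\lesssim W/(\nu\delta t)$ closed $2\ell$-walks. Let $\xi$ run over an orthonormal eigenbasis of $A$, with eigenvalues $\theta_\xi$. Put $a_0=1$ and
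$$a_i=\max_x\sum_\xi|\theta_\xi|^i\xi(x)^2\qquad\text{for }i\ge1.$$
Cauchy--Schwarz gives $A^i(x,y)\le a_i$ for all $x,y$, and $a_i^2\le a_{i-1}a_{i+1}$. Thus $(a_i)$ is log-convex, and so $a_ia_j\le a_{i+j}$. For even $i$ we have $a_i=\max_xA^i(x,x)$, whence
\begin{equation}\label{eq:a}
a_2\lesssim\delta t,\qquad a_{2\ell}\lesssim W/\nu.
\end{equation}

We use two simple counts of closed $k$-walks in $G_1$, for even $k\ge4$.
\begin{enumerate}
\item[(i)] A walk with a repeated vertex splits into two closed walks of length at least $2$. By log-convexity, there are $\lesssim\nu a_2a_{k-2}$ such walks.
\item[(ii)] For nonempty $J\subset\Z_k$, call the maximal intervals of $\Z_k\setminus J$ its \emph{gaps}. Prescribing $(v_i,v_{i+1})_{i\in J}$ fixes both end vertices of each gap. The number of walks with these values is therefore at most a product with one factor $A^i(x,y)$ for each gap, where $i$ is the size of the gap.
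\end{enumerate}
Let $\lambda=t\sqrt\delta$. There are two cases.

\medskip
\noindent\textbf{Case 1: $a_{2\ell}\ge\lambda^2a_{2\ell-2}$.}

By (i), (\ref{eq:a}) and (\ref{eq:small}), only $\lesssim W/t$, and hence $o(W)$, closed $2\ell$-walks repeat a vertex. Choose one of the others uniformly at random. If $|J|=1$, then $\mu(J)\lesssim1/(\nu\delta t)$ by the choice of $G_1$. If $|J|=j\ge2$, then (ii) gives
$$\nu\delta t^j\mu(J)\le2b_j,\qquad\text{where }\ b_j=\frac{\nu\delta t^ja_{2\ell-j}}W.$$
By (\ref{eq:a}) and (\ref{eq:nu}),
$$b_2=\frac{\nu\lambda^2a_{2\ell-2}}W\le\frac{\nu a_{2\ell}}W\lesssim1,\qquad b_{2\ell}\lesssim\frac\nu{\delta^{2\ell-1}}\le1.$$
The sequence $(b_j)$ is log-convex, so $b_j\lesssim1$ for all $2\le j\le2\ell$. This proves (A).

\medskip
\noindent\textbf{Case 2: $a_{2\ell}<\lambda^2a_{2\ell-2}$.}

By log-convexity, $a_{i+2}\le\lambda^2a_i$ for $i\le2\ell-2$. As $a_2\lesssim\lambda^2/t$, we get $a_i\lesssim\lambda^i/t$ for even $i$ in $[2,2\ell]$, and then for odd $i$ in this interval. Also $A(x,y)\le1\le\lambda/t$. Thus
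\begin{equation}\label{eq:entries}
A^i(x,y)\lesssim\lambda^i/t\qquad\text{for all }x,y\text{ and }1\le i\le2\ell.
\end{equation}

A \emph{cherry} is a walk $xyx'$ in $G_1$, possibly with $x=x'$. Call it \emph{heavy} if $A^{k-2}(x,x')>\lambda^{k-2}/s$ for some $k\in\{2\ell-2,2\ell\}$. The sum of $A^{k-2}(x,x')$ over all cherries is $\tr A^k\lesssim\nu\lambda^k/t$. So the number of heavy cherries is
$$\lesssim\nu\lambda^2\kappa=\nu(\delta t)^2\frac\kappa\delta\lesssim\frac{\nu(\delta t)^2}{\sqrt d}.$$
Call a walk \emph{light} if it contains no heavy cherry. Only $\lesssim\nu(\delta t)^\ell/\sqrt d$ walks of length $\ell$ are not light. A \emph{$k$-ladder} is a closed $k$-walk both of whose halves, from $v_0$ to $v_{k/2}$, are light. The set of $k$-ladders is invariant under the reindexings $i\mapsto-i$ and $i\mapsto i+k/2$.

Apply Lemma~\ref{lem:clean} to $G_1$ and the families of $(2\ell-2)$-ladders and $2\ell$-ladders, and call the result $G_2$. The word ``heavy'' still refers to $G_1$. Let $P_i(x,y)$ be the number of light walks of length $i$ from $x$ to $y$ in $G_2$, and let $L_k$ be the number of $k$-ladders in $G_2$. Then $L_{2i}=\sum_{x,y}P_i(x,y)^2$. Since $G_2$ has $\gtrsim\nu(\delta t)^\ell$ light walks of length $\ell$, Cauchy--Schwarz gives
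\begin{equation}\label{eq:ladders}
L_{2\ell}\gtrsim(\delta t)^{2\ell}=\lambda^{2\ell}\delta^\ell.
\end{equation}
Call a cherry \emph{popular} if it equals $v_{\ell-1}v_\ell v_{\ell+1}$ for more than $L_{2\ell}/(\nu\lambda^2)$ of the $2\ell$-ladders in $G_2$. The reverse of a popular cherry is popular.

\begin{claim}\label{claim:popular}
The number of $2\ell$-ladders in $G_2$ with a popular cherry centred at $v_0$ or $v_\ell$ is $\lesssim\lambda^2L_{2\ell-2}$.
\end{claim}

\begin{proof}
Each edge $xy$ is used by $\lesssim L_{2\ell}/(\nu\delta t)$ of the $2\ell$-ladders, so it starts $\lesssim t$ popular cherries. Hence each vertex starts $\lesssim\delta t^2=\lambda^2$ popular cherries. Using $ab\le(a^2+b^2)/2$, the number of ladders with a popular cherry centred at $v_\ell$ is at most
$$
\sum_v\sum_{xyx'\text{ popular}}P_{\ell-1}(v,x)P_{\ell-1}(v,x')\le\sum_v\sum_{xyx'\text{ popular}}P_{\ell-1}(v,x)^2\lesssim\lambda^2L_{2\ell-2}.
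$$
The count for $v_0$ is the same by symmetry.
\end{proof}

If at least half of the $2\ell$-ladders in $G_2$ have no popular cherry centred at $v_0$ or $v_\ell$, let $\cL$ be the set of these ladders and put $k=2\ell$. Otherwise let $\cL$ be the set of all $(2\ell-2)$-ladders in $G_2$ and put $k=2\ell-2$. Either way, (\ref{eq:ladders}), Claim~\ref{claim:popular} and (\ref{eq:nu}) give
\begin{equation}\label{eq:size}
|\cL|\gtrsim\lambda^k\delta^\ell\ge\frac{\nu\lambda^k}s.
\end{equation}
By (i) and (\ref{eq:entries}), the number of members of $\cL$ with a repeated vertex is $\lesssim\nu\lambda^k/t^2\lesssim|\cL|\kappa/t$, which is $o(|\cL|)$. Choose one of the other members uniformly at random. We now bound $\mu(J)$, where $|J|=j$.

If $j=1$, then $\mu(J)\lesssim1/(\nu\delta t)$ by the choice of $G_2$.

If $j=k$, then $\mu(J)\lesssim1/(t^k\delta^{\ell+k/2})$ by (\ref{eq:size}). By (\ref{eq:nu}), this is at most $1/(\nu\delta t^k)$ when $k=2\ell$, and at most $c^2/(\nu\delta t^k)$ when $k=2\ell-2$.

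Suppose that $2\le j<k$ and that $J$ has $g\ge1$ gaps. By (ii), (\ref{eq:entries}) and (\ref{eq:size}),
\begin{equation}\label{eq:gaps}
\mu(J)\lesssim\frac{\lambda^{k-j}}{t^g}\cdot\frac s{\nu\lambda^k}=\frac{\kappa\,t^{1-g}\delta^{1-j/2}}{\nu\delta t^j}.
\end{equation}
By (\ref{eq:small}), the last numerator is $\lesssim1$ if $j\ge3$ or $g\ge2$.

In the remaining case $j=2$ and $g=1$, so $J$ indexes a cherry. If $J$ is not a cap, this cherry is not heavy, and it has at most $\lambda^{k-2}/s$ completions. Then $\mu(J)\lesssim1/(\nu\lambda^2)=1/(\nu\delta t^2)$ by (\ref{eq:size}). If $J$ is a cap and $k=2\ell$, the cherry is not popular, and the same bound follows. If $J$ is a cap and $k=2\ell-2$, then (\ref{eq:gaps}) gives $\mu(J)\lesssim\kappa/(\nu\delta t^2)$.

Thus (A) holds if $k=2\ell$, and (B) holds if $k=2\ell-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Take an $r$-partite subgraph $H_0$ of $H$ with at least $r!\,r^{-r}e(H)$ edges. When we want linear cycles, we also repeatedly delete the edges through any pair of positive degree less than $8\ell$. This removes at most $4\ell n^2$ edges, so at least $e(H)/9$ remain. Let $H_1\subset H_0$ be given by Lemma~\ref{lem:regular}.

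Write $G_{ij}=\partial_{\{i,j\}}H_1$. Order the parts so that $G=G_{12}$ is the largest of these graphs, and so that $T=\partial_{\{1,2,3\}}H_1$ is the largest of the sets $\partial_{\{1,2,i\}}H_1$ with $i\ge3$. Put
$$t=e(G)/m,\qquad D=|T|/e(G).$$
Let $\Gamma=G_{12}\cup G_{13}\cup G_{23}$, and put $g(f)=e(G_{ij})$ for an edge $f$ of $G_{ij}$. Then $g(f)\le mt$. Each edge $f$ of $\Gamma$ lies in $\approx|T|/g(f)\ge D$ triples of $T$ and in $\approx e(H)/g(f)$ edges of $H_1$. An edge of $G$ has $\lesssim D$ extensions to each other part, so $e(H)\lesssim mtD^{r-2}$. Therefore
\begin{equation}\label{eq:D}
D\gtrsim sc\qquad\text{if }t<s.
\end{equation}

We first construct a random $2\ell$-cycle $Z$ in $\Gamma$ such that, for every nonempty set $\Phi$ of edges of $\Gamma$,
\begin{equation}\label{eq:shadow}
\Pr[\Phi\subset E(Z)]\lesssim\frac1m\prod_{f\in\Phi}\frac m{g(f)}.
\end{equation}
The right side is at least $1/(g(f)t^{|\Phi|-1})$ for each $f\in\Phi$, and hence at least $1/(mt^{|\Phi|})$. There are $O(1)$ ways to assign the vertices of $\Phi$ to positions of $Z$, so we may treat one assignment at a time.

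\medskip
\noindent\textbf{Case 1: $t\ge s$.}

Here $e(G)=un^{1+1/\ell}$ with $u=t/s^{1/\ell}\ge t^{1-1/\ell}$, which tends to infinity. We have
$$u^{-\frac\ell{\ell-1}}\le\frac1t,\qquad u^{-1}n^{-\frac{\ell-1}{\ell(2\ell-1)}}=\frac{n^{1/(2\ell-1)}}{td}\le\frac1t.$$
So a uniformly random member of the family in Theorem~\ref{thm:MS} satisfies (\ref{eq:shadow}).

\medskip
\noindent\textbf{Case 2: $t<s$ and $D^{2\ell-2}\ge t^{2\ell-1}$.}

Choose uniformly at random a sequence $u_1,\dots,u_{2\ell}$ that visits $V_1,V_2,V_3,V_1,\dots$ in turn and in which any three consecutive vertices form a triple of $T$. Let $Z$ have the edges $u_1u_2$, $u_{2\ell-1}u_{2\ell}$ and $u_iu_{i+2}$ for $1\le i\le2\ell-2$.

We can expose the sequence starting from any edge of $Z$. First complete this edge to three consecutive vertices, and then extend the interval one vertex at a time. At each step the number of choices is $\gtrsim D$ and, up to $\approx$, depends only on the step. Hence the starting edge equals a given $f$ with probability $\lesssim1/g(f)$, and each later vertex takes a given value with conditional probability $\lesssim1/D$. In particular, by (\ref{eq:D}), the vertices are distinct with probability $1-o(1)$. We condition on this event, so that $Z$ is a cycle.

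A nonempty proper subset $\Phi$ of the edges of a cycle covers at least $|\Phi|+1$ vertices. So for $f\in\Phi$,
$$\Pr[\Phi\subset E(Z)]\lesssim\frac1{g(f)D^{\min\{|\Phi|-1,\,2\ell-2\}}}\lesssim\frac1{g(f)t^{|\Phi|-1}}.$$
The last step uses $D\gtrsim t$ if $|\Phi|<2\ell$, and the assumption of this case if $|\Phi|=2\ell$.

\medskip
\noindent\textbf{Case 3: $t<s$ and $D^{2\ell-2}<t^{2\ell-1}$.}

Let $\kappa=s/t$ and $\rho=D/t$. By (\ref{eq:D}) we have $\rho\gtrsim\kappa c$, so $\kappa^{2\ell-2}\lesssim\rho^{2\ell-2}<t$. Thus Lemma~\ref{lem:dichotomy} applies to $G$, taken without isolated vertices. If (A) holds, we are done.

Otherwise take the random $(2\ell-2)$-cycle $(v_i)$ given by (B). Choose $z$ and $z'$ independently and uniformly subject to $v_0v_1z\in T$ and $v_{\ell-1}v_\ell z'\in T$. Condition on $z\ne z'$, which has probability $1-o(1)$. Obtain $Z$ by replacing $v_0v_1$ with the path $v_0zv_1$, and $v_{\ell-1}v_\ell$ with the path $v_{\ell-1}z'v_\ell$. Note that one edge of each cap has been subdivided.

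Fix the positions of $\Phi$ in $Z$. Let $h\in\{0,1,2\}$ be the number of the vertices $z,z'$ covered by $\Phi$. Let $J\subset\Z_{2\ell-2}$ consist of those $i$ for which $\Phi$ contains the edge $v_iv_{i+1}$ or both edges that replace it. Then $|\Phi|=|J|+h$. If $J\ne\emptyset$, the probability in question is
$$\lesssim\frac{\mu(J)}{D^h}\lesssim\frac{w(J)}{\rho^h}\cdot\frac1{mt^{|\Phi|}}.$$
Here $w(J)\lesssim\rho^h$, because $h\ge1$ if $J$ is a cap, and $h=2$ if $J=\Z_{2\ell-2}$.

If $J=\emptyset$, then $\Phi$ consists of one edge from each of $h$ of the new paths. Let $f$ be one of them. The triple formed by its path takes any given value with probability $\lesssim1/(mtD)=1/|T|$, and $f$ lies in $\approx|T|/g(f)$ triples. So $f$ appears with probability $\lesssim1/g(f)$. If $h=2$, the other new vertex contributes a further factor $\lesssim1/D\lesssim1/t$. This proves (\ref{eq:shadow}) in all cases.

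\medskip
Next we extend $Z$ to a cycle $Z^+$ in $H$. For Berge cycles, extend each edge $f$ of $Z$ independently to a uniformly random edge of $H_1$. If the extension of $f$ contains another edge of $Z$, then it contains a vertex of $Z$ from the one part among $V_1,V_2,V_3$ that $f$ misses. This is impossible in Case 1, and it has probability $\lesssim1/D\lesssim1/s$ in Cases 2 and 3. So the extensions are distinct with probability $1-o(1)$, and we condition on this.

For linear cycles, extend the edges of $Z$ one at a time to edges of $H_0$, each time choosing uniformly among the extensions whose third vertex is new. Fewer than $4\ell$ vertices are excluded, so $f$ has at least $d_{H_0}(f)/2\ge d_{H_1}(f)/2$ available extensions.

In both constructions, $f$ receives a given extension with conditional probability $\lesssim g(f)/e(H)$. Put $\tau=m/e(H)\le1$, and let $\sigma$ be a set of $j$ edges of $H$, where $1\le j\le2\ell$. Summing (\ref{eq:shadow}) over the $O(1)$ ways to select a pair from each edge of $\sigma$, we obtain
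$$\Pr[\sigma\subset E(Z^+)]\lesssim\tau^j/m.$$

Finally, take $R=\lceil m\tau^{-2\ell}\rceil$ independent copies of $Z^+$. By Chernoff's inequality and a union bound over the $n^{O(1)}$ sets $\sigma$, there is an outcome in which, for every $j$, each set of $j$ edges lies in $\lesssim\tau^{j-2\ell}$ copies. The case $j=2\ell$ shows that the family $\S$ of distinct copies has size $\gtrsim R$. Hence
$$\Delta_j(\S)\lesssim\tau^{j-2\ell}\lesssim\frac{|\S|\tau^j}m=\frac{|\S|}{e(H)}\tau^{j-1},$$
as required.
\end{proof}

\section{Container theorems}\label{sec:container}

The following statement is a consequence of the hypergraph container lemma in~\cite{BMSsurvey}.

\begin{thm}[\cite{BMSsurvey}]\label{thm:HCL}
For every $k$ there is $\epsilon>0$ with the following property. Let $\S$ be a nonempty $k$-graph on $v$ vertices, and let $B,L$ be positive integers such that $\Delta_j(\S)\le(B/v)^{j-1}e(\S)/L$ for $1\le j\le k$. Then there is a family of at most $(v+1)^{kB}$ vertex sets, each of size at most $v-\epsilon L$, such that every independent set of $\S$ lies in one of them.
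\end{thm}

\begin{thm}\label{thm:container}
Let $d$ be admissible. There is a family $\cC$ of $r$-graphs on $[n]$ such that
\begin{enumerate}
\item[(a)] $\log|\cC|\lesssim m$;
\item[(b)] every member of $\cC$ has at most $ms^{r-1}c^{r-2}$ edges;
\item[(c)] every $\B^r_{2\ell}$-free $r$-graph on $[n]$ is contained in a member of $\cC$.
\end{enumerate}
For $r=3$ the same holds for $C^3_{2\ell}$-free graphs, with the bound in (b) replaced by $\max\{ms^2c,\,36\ell n^2\}$.
\end{thm}

\begin{proof}
Start with $\cC=\{K^r_n\}$. Suppose that $H\in\cC$ violates (b), and take the family $\S$ given by Theorem~\ref{thm:super}. Theorem~\ref{thm:HCL} applies with $v=e(H)$, $B=\lceil m\rceil$ and some $L\gtrsim e(H)$. Replace $H$ by the resulting $\exp(O(m\log n))$ subgraphs. This preserves (c), and each new member has at most $(1-\eta)e(H)$ edges, where $\eta\gtrsim1$. Do this for all members violating (b) in each round. After $O(\eta^{-1}\log n)\lesssim1$ rounds (b) holds, and then so does (a).
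\end{proof}

\section{Random Tur\'an theorems}\label{sec:upper}

Regard $\phi(d)=s^{r-1}c^{r-2}$ as a function of $d$ through (\ref{eq:parameters}). Explicitly,
$$
\phi(d)=
\begin{cases}
n^{(3r-4)/2}\,d^{-((2r-3)\ell-r+2)},&n^{1/(2\ell-1)}\le d\le n^{1/(2\ell-2)};\\[2pt]
n^{r-1}d^{-(r-1)\ell},&n^{1/(2\ell-2)}\le d\le n^{1/\ell}.
\end{cases}
$$
This function is continuous and decreasing, and its values at $n^{1/(2\ell-1)}$, $n^{1/(2\ell-2)}$ and $n^{1/\ell}$ are $1/p_0$, $1/p_1$ and $1$. Put $d(p)=F_{r,\ell}(n,p)/n$. Then $p\,\phi(d(p))\le1$ for all $p$, with equality when $p\ge p_0$.

\begin{proof}[Proof of Theorems~\ref{thm:berge} and~\ref{thm:linear}]
Let $d=\min\{d(p),\,(n/(\log n)^K)^{1/\ell}\}$, which is admissible. If $d<d(p)$, then $\phi(d)\lesssim1$. So in all cases $p\,\phi(d)\lesssim1$ and $m\le F_{r,\ell}(n,p)$.

Take $\cC$ from Theorem~\ref{thm:container} and let $M$ be the bound in (b). Let $y=\lceil\max\{e^2pM,\ n+\log|\cC|\}\rceil$. The probability that $G^r_{n,p}$ contains $y$ edges of some member of $\cC$ is at most
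$$|\cC|\left(\frac{epM}y\right)^y\le|\cC|e^{-y}\le e^{-n}.$$
Hence the random Tur\'an number is a.a.s.\ less than $y$. For Berge cycles $pM\lesssim m$, and Theorem~\ref{thm:berge} follows. For linear cycles, either $pM\lesssim m$ or $pM=36\ell pn^2$, which gives the inequality in Theorem~\ref{thm:linear}.

For the last assertion, let $r=3$ and $p_2=n^{-1+3/(6\ell-4)}$. Then $p_0<p_2<p_1$ and $F_{3,\ell}(n,p_2)=p_2n^2$. Every exponent of $p$ in $F_{3,\ell}$ is less than $1/2$, so $F_{3,\ell}(n,p)\le(p_2/p)^{1/2}pn^2$ for $p\ge p_2$. Thus the upper bound is $O(pn^2)$ when $p\ge p_2(\log n)^{2C}$. The edges through one vertex give the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
Since $\B^r_{2\ell}\subset\B^r_{[k]}$, the upper bound in the formula always holds for $p\ge p_1$, by Theorem~\ref{thm:berge}. The formula at $p=1$ is Conjecture~\ref{conj:girth} for $r$ and $k$. It implies the lower bound by Theorem~\ref{thm:known}(a), whose range contains $[p_1,1]$. This proves the equivalence.

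If (\ref{eq:gamma}) holds for some $\gamma$, then the formula holds at $p=1$, and hence for all $p\ge p_1$. Comparing the two expressions at $p=n^{-\epsilon}$, for small $\epsilon>0$, gives $\gamma=r-1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The constructions in~\cite{MS,SV} blow up a graph or an $r$-graph of large girth and keep a matching in each blown-up edge. We instead blow up a hypergraph with large edges, and allow all $r$-subsets of each edge. This creates short cycles, but few enough that they can be deleted.

\begin{lem}\label{lem:lower}
Suppose that Hypothesis~\ref{hyp:moore} holds for $\ell$, and let $p=n^{-r+x}$ with $x$ fixed and $p_0<p<p_1$. Then a.a.s.\ $\ex(G^r_{n,p},\B^r_{[2\ell]})\ge F_{r,\ell}(n,p)n^{-o(1)}$.
\end{lem}

\begin{proof}
Let $d=d(p)$, and define $m,s,c$ by (\ref{eq:parameters}). These are fixed powers of $n$, and
$$m=F_{r,\ell}(n,p),\qquad1<c<\sqrt d,\qquad s=c^2d^{\ell-2},\qquad ps^{r-1}c^{r-2}=1.$$
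Put $N=\lfloor d^\ell\rfloor$. The hypothesis, with $\alpha=\log c/(\ell\log d)$, gives a hypergraph of girth greater than $2\ell$ on $N$ vertices with edges of size $cn^{o(1)}$ and degrees $(d/c)n^{o(1)}$. We call its vertices \emph{points} and its edges \emph{blocks}. There are $(Nd/c^2)n^{o(1)}$ blocks.

Split $[n]$ into $N$ classes of size $(1+o(1))s$, one for each point. Call an $r$-set \emph{allowed} if its vertices lie in $r$ distinct classes whose points belong to one block. Two points lie in at most one block. So there are $(Nd/c^2)(cs)^rn^{o(1)}=(m/p)n^{o(1)}$ allowed sets, and each pair of vertices lies in at most $(cs)^{r-2}n^{o(1)}=n^{o(1)}/(ps)$ of them.

Fix a small $\epsilon>0$, and form $H$ by keeping each allowed edge of $G^r_{n,p}$ independently with probability $n^{-\epsilon}$. A.a.s.\ $e(H)=mn^{-\epsilon+o(1)}$.

Two distinct edges \emph{conflict} if they share a vertex $v$ and both meet some class not containing $v$. An allowed set conflicts with at most $O(s)\cdot n^{o(1)}/(ps)=n^{o(1)}/p$ others. So the expected number of conflicting pairs in $H$ is at most $mn^{-2\epsilon+o(1)}$.

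Consider a Berge $j$-cycle, $2\le j\le2\ell$, with no conflicting pair. Let $b_1,\dots,b_j$ be the points corresponding to its vertices $v_1,\dots,v_j$. Cyclically consecutive points are distinct and lie in a common block, and $b_{i-1}\ne b_{i+1}$ for all $i$. In particular $j\ge3$.

\begin{claim}
There are at most $mn^{o(1)}$ such sequences $b_1,\dots,b_j$.
\end{claim}

\begin{proof}
The sequence defines a closed walk of length $2j\le4\ell$ in the point--block incidence graph. This graph has girth greater than $4\ell$, so the walk traces a tree and uses each edge of the tree at least twice. Suppose that the tree has $a$ blocks, with degrees $h_1,\dots,h_a$ in the tree. Then every $h_i\ge2$, and $\sum h_i\le j\le2\ell$.

The leaves of the tree are points. If every $h_i$ were $2$, then at a leaf $b_i$ we would have $b_{i-1}=b_{i+1}$. So some $h_i\ge3$, and $a\le\ell-1$. Embed the tree one block at a time, starting from a point. Since $c^2\le d$, the number of embeddings is at most
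$$n^{o(1)}N\prod_{i=1}^a\left(\frac dc\cdot c^{h_i-1}\right)\le n^{o(1)}Nd^ac^{2\ell-2a}\le n^{o(1)}Nd^{\ell-1}c^2=mn^{o(1)}.$$
There are $O(1)$ shapes of trees, and $O(1)$ walks in each.
\end{proof}

By the claim, the expected number of Berge $j$-cycles in $H$ with no conflicting pair is at most
$$mn^{o(1)}\cdot s^j\left(\frac{pn^{-\epsilon}}{ps}\right)^j\le mn^{-3\epsilon+o(1)}.$$
Delete one edge from every conflicting pair and from every such cycle. The remaining graph has girth greater than $2\ell$. By Markov's inequality, it a.a.s.\ still has $mn^{-\epsilon+o(1)}$ edges. As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bounds are Theorems~\ref{thm:berge} and~\ref{thm:linear}. An $r$-graph of girth greater than $2\ell$ is $\B^r_{2\ell}$-free and $C^r_{2\ell}$-free, and for $r=3$ we have $n^{f(x)}=\max\{F_{3,\ell}(n,p),pn^2\}$. In view of (\ref{eq:simple}), it therefore suffices to show that a.a.s.\ $\ex(G^r_{n,p},\B^r_{[2\ell]})\ge F_{r,\ell}(n,p)n^{-o(1)}$.

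For $p\le p_0$, fix a small $\epsilon>0$ and pass to a random subgraph with expected degree of order $d=n^{1/(2\ell-1)-\epsilon}$. In expectation it has $O(d^{2\ell})=o(nd)$ Berge cycles of length at most $2\ell$, and we delete an edge from each.

For $p_0<p<p_1$, apply Lemma~\ref{lem:lower}.

For $p\ge p_1$, take the hypergraph in Hypothesis~\ref{hyp:moore} and keep $r$ vertices of each edge. The resulting $r$-graph has girth greater than $2\ell$ and $N^{1+1/\ell-2\alpha+o(1)}$ edges. Letting $\alpha\to0$ proves Conjecture~\ref{conj:girth} for $k=2\ell$, and Theorem~\ref{thm:known}(a) completes the proof.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Theorem~\ref{thm:container} also gives a counting result. For $r,\ell\ge3$ and $n^{1+1/(2\ell-2)}\le M\le n^{1+1/\ell}$, the number of $\B^r_{2\ell}$-free $r$-graphs on $[n]$ with $M$ edges is at most
$$(\log n)^{O(M)}\left(\frac{n^{\ell+1}}{M^\ell}\right)^{(r-1)M}.$$
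To see this, take $d=M/(n(\log n)^C)$ with $C$ large. Then $|\cC|\le e^M$ and $c\lesssim1$, and we count the $M$-edge subgraphs of each container. The corresponding bound in~\cite{Nie} has $r-1+\frac{r-2}{2\ell-2}$ in place of $r-1$.

\item Our argument needs a cycle of length $2\ell-2$ in the shadow, so it gives nothing new for $\ell=2$. For odd $k$, Corollary~\ref{cor:gamma} covers the family $\B^r_{[k]}$ but not $\B^r_k$ alone. It would be interesting to know whether the same upper bound holds when only the odd length is forbidden.

\item Fix $\ell\ge3$. By Theorem~\ref{thm:tight}, Hypothesis~\ref{hyp:moore} is incompatible with the tightness of (\ref{eq:simple}) for $r=3$. Together with Corollary~\ref{cor:gamma}, the same theorem shows that it is incompatible with (\ref{eq:gamma}) for $k=2\ell$. We do not know which side fails, even for $\ell=3$.
\end{itemize}

\end{document}
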